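\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}

\title{Locally Jaffard subalgebras of affine domains}
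\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian domain. We prove that the $A$-subalgebras of finitely generated extension domains of $A$ are all locally Jaffard if and only if every residue field of $A$ is uncountable. This answers a question of Bouchiba and Kabbaj. Over a countable field, we construct, for each $n\ge 4$, a Krull subalgebra of the polynomial ring in $n$ variables that has a localization of dimension $2$ and valuative dimension $n-1$. The bounds $4$ and $n-1$ are best possible.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $A$ be a Noetherian domain, and let $R$ be a ring between $A$ and a domain that is finitely generated over $A$. We say that $R$ is \emph{subaffine} over $A$. The counterexamples to Hilbert's fourteenth problem show that $R$ need not be Noetherian. We study whether $R$ is nevertheless \emph{locally Jaffard}, that is, whether Krull dimension and valuative dimension agree for each local ring of $R$.

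The question goes back to Anderson, Dobbs, Eakin and Heinzer \cite{ADEH}. They raised it for the Krull domains $F\cap T$ of the Hilbert--Zariski problem, where $T$ is a normal affine domain over a field $k$ and $F$ is a field between $k$ and the quotient field of $T$. Bouchiba and Kabbaj \cite{BK} considered arbitrary subaffine domains over a Noetherian domain. They obtained the global equality of the two dimensions and left the local question open.

Their motivation was Bouvier's conjecture that a finite-dimensional Krull domain need not be Jaffard. One candidate for such a ring, a factorial domain of David \cite{Da}, has since been shown to be locally Jaffard \cite[Theorem~3.6]{JLS}. The conjecture itself was recently proved by Tran, Vo and Nguyen \cite{TVN}, who construct a $2$-dimensional local UFD whose polynomial ring in one variable has dimension $4$. We know of no earlier non-Jaffard Krull domain that is a localization of a subalgebra of a polynomial ring in finitely many variables over a field.

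Theorem~\ref{main} answers the question of Bouchiba and Kabbaj for every base ring: all subaffine domains over $A$ are locally Jaffard if and only if $A/\m$ is uncountable for each maximal ideal $\m$ of $A$. Thus the answer is yes over $\mathbb C$, and no over $\mathbb Q$, $\overline{\mathbb Q}$, $\mathbb Z$ and finite fields. The two implications are proved in Sections~\ref{sec3} and~\ref{sec4}.

Now let $k$ be a countable field. Theorem~\ref{krull} shows that the answer remains no for Krull domains. For each $n\ge4$, some Krull subalgebra of $k[X_1,\ldots,X_n]$ has a localization that is a $2$-dimensional UFD of valuative dimension $n-1$. Theorem~\ref{maxheight} implies that both bounds are sharp, and Corollary~\ref{fields} lists exactly the fields and transcendence degrees for which counterexamples exist. In Section~\ref{sec7} we drop the subaffine condition. For $k$ countable and algebraically closed, Theorem~\ref{three} gives a non-Jaffard UFD between $k[x,y,z]$ and $k(x,y,z)$. No such ring exists in two variables.

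Corollary~\ref{HZ} answers the question of \cite{ADEH} affirmatively when $k$ is uncountable or $F$ has transcendence degree at most $3$. We do not decide whether the special rings $F\cap T$ are locally Jaffard in the remaining case.

Two of our arguments parallel the work of Heinzer and Olberding \cite{HO} on intersections of points in the quadratic tree of a $2$-dimensional regular local ring. They treat an overring as an intersection of DVRs, only finitely many of which are exceptional over the base. This makes the overring a Krull domain, and the exceptional DVRs are captured in a finitely generated algebra by adjoining residually transcendental elements \cite[Theorems~7.2 and~7.4]{HO}. In Section~\ref{sec5} we capture a prime divisor in the same way. In Section~\ref{sec6} we use a single exceptional DVR that cannot be captured, namely the union of an infinite branch of a quadratic tree. The successive points of the branch are chosen so as to remove unwanted prime ideals.

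Several other ingredients have precedents. Unions of rings obtained by repeated division by one element occur in the examples of Eakin \cite{Ea} and David \cite{Da}. Countability of the ground field also plays a role in Wadsworth's study \cite{Wa} of the Nullstellensatz for subalgebras. The last step of Proposition~\ref{pullback} is a form of the classical $D+M$ construction.

\section{Preliminaries}

We follow \cite{Mat} for terminology; in particular, local rings are not assumed to be Noetherian. Countable means finite or countably infinite. An \emph{overring} of a domain is a ring between the domain and its quotient field.

\begin{definition}
Let $R$ be a domain and let $P$ be a prime ideal of $R$.
\begin{enumerate}[(1)]
\item The \emph{valuative dimension} $\dim_v R$ is the supremum of the Krull dimensions of the valuation overrings of $R$. The \emph{valuative height} of $P$ is $\hgt_v P=\dim_v R_P$.
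\item $R$ is \emph{Jaffard} if $\dim R=\dim_vR<\infty$, and \emph{locally Jaffard} if all its localizations at prime ideals are Jaffard.
\end{enumerate}
\end{definition}

We use the following standard results. For items 1--3, see \cite{Ja}, \cite[Section~30]{Gi} and \cite{BMRH}.

\begin{facts}\label{facts}
Let $R$ be a domain and let $P$ be a prime ideal of $R$.
\begin{enumerate}[(1)]
\item $\hgt P\le\hgt_vP$, and $\hgt_vP$ is the supremum of the dimensions of the valuation overrings that dominate $R_P$.
\item $\hgt_vP=\sup_m\hgt PR[X_1,\ldots,X_m]$. In particular, Noetherian domains are locally Jaffard.
\item Let $F\subseteq F'$ be a field extension of transcendence degree $\delta$, and let $V$ be a valuation ring of $F'$. Then $\dim V\le\dim(V\cap F)+\delta$. Hence if $R$ has transcendence degree $n$ over a subfield, then $\hgt_vP\le n$.
\item If $0\ne a\in R$ and $b\in R$ is a nonzerodivisor on $R/aR$, then $R[b/a]\cong R[Y]/(aY-b)$. In particular, $R[b/a]/aR[b/a]$ is a polynomial ring in $b/a$ over $R/(a,b)$.
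\item (Nagata \cite[Section~7]{Fo}.) If $R$ is a Krull domain, $x$ is a prime element, and $R[1/x]$ is a UFD, then $R$ is a UFD.
\item (\cite[Theorem~124]{Ka}.) If an ideal $bR+J$ lies in none of the primes $P_1,\ldots,P_r$, then some element of $b+J$ lies in none of them.
\end{enumerate}
\end{facts}

The next lemma is well known; cf.~\cite{Gir}.

\begin{lemma}\label{generic}
Let $R$ be subaffine over a Noetherian domain $A$. There exist a finitely generated $A$-subalgebra $B$ of $R$ and a nonzero $f\in B$ such that $R\subseteq B[1/f]$. Consequently every prime of $R$ has finite valuative height.
\end{lemma}

\begin{pf}
Let $R\subseteq T$, with $T$ a finitely generated domain over $A$. The quotient field $F$ of $R$ is finitely generated over that of $A$. So $F$ is the quotient field of a finitely generated subalgebra $B$ of $R$. By generic freeness, $T[1/f]$ is free over $B[1/f]$ for some nonzero $f\in B$. Faithful flatness gives $T[1/f]\cap F=B[1/f]$, and this ring contains $R$. Finally, $R_P$ is an overring of the Noetherian local domain $B_{P\cap B}$, so $\hgt_vP\le\hgt (P\cap B)$.
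\qed\end{pf}

Our examples arise inside Laurent polynomial rings. Lemma~\ref{poly} moves them into polynomial rings.

\begin{lemma}\label{poly}
Let $k$ be a field, and let $R$ be a ring with
\[k[x,y_1,\ldots,y_m]\subseteq R\subseteq k[x^{\pm1},y_1,\ldots,y_m].\]
Let $M$ be a prime of $R$ that contains $y_1$. Then $R_M$ is a localization of $R\cap T$, where $T=k[x,(y_1-1)/x,y_2,\ldots,y_m]$ is a polynomial ring in $m+1$ variables. If $R$ is a Krull domain, so is $R\cap T$.
\end{lemma}

\begin{pf}
Put $s=y_1-1$. Then $s\in R\cap T$ and $s\notin M$. If $g\in R$, then $x^Ng\in T$ for large $N$, so $s^Ng=(s/x)^Nx^Ng\in R\cap T$. Thus $(R\cap T)[1/s]=R[1/s]$. The last assertion holds because $R$ and $T$ are both Krull domains.
\qed\end{pf}

\section{Uncountable residue fields}\label{sec3}

We detect chains of primes by means of the boundary ideals of Coquand, Lombardi and Roy \cite{CLR}. For a sequence $\mathbf a=(a_1,\ldots,a_r)$ in a ring $S$, define
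\[I_0(\mathbf a)=0,\qquad I_j(\mathbf a)=\bigl(I_{j-1}(\mathbf a):a_j^\infty\bigr)+a_jS\quad(1\le j\le r).\]
These ideals increase with $j$. Their formation commutes with localization and with ascending unions of rings.

\begin{lemma}\label{boundary}
A prime $P$ of $S$ contains $I_r(\mathbf a)$ if and only if there are primes $Q_0\subset\cdots\subset Q_r\subseteq P$ with $a_j\in Q_j\setminus Q_{j-1}$ for $1\le j\le r$.
\end{lemma}

\begin{pf}
Given such a chain, induction gives $I_j(\mathbf a)\subseteq Q_j$. Conversely, assume $r\ge1$ and $I_r(\mathbf a)\subseteq P$. Let $Q\subseteq P$ be a minimal prime of $J=(I_{r-1}(\mathbf a):a_r^\infty)$. Since $a_r$ is a nonzerodivisor modulo $J$, it is not in $Q$. Apply induction to $Q$, and put $Q_r=P$.
\qed\end{pf}

\begin{lemma}\label{specialize}
Let $P$ be a prime of a Noetherian ring $S$, and let $\mathbf f=(f_1,\ldots,f_r)$ be a sequence in $S[X]$ with $I_r(\mathbf f)\subseteq PS[X]$. Then $I_r(\mathbf f(\lambda))\subseteq P$ for all $\lambda\in S$ outside finitely many residue classes modulo $P$.
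\end{lemma}

\begin{pf}
We may assume that $S$ is local with maximal ideal $P$. Write $I_j=I_j(\mathbf f)$, $J_j=(I_{j-1}:f_j^\infty)$ and $N_\lambda=(P,X-\lambda)S[X]$. Exclude $\lambda$ if $X-\lambda\in Q\subseteq N_\lambda$ for some associated prime $Q$ of one of the modules $S[X]/I_j$. If the same $Q$ excludes both $\lambda$ and $\mu$, then $X-\lambda\in N_\mu$, so $\lambda-\mu\in P$. Hence only finitely many classes are excluded.

For any other $\lambda$, the sequence $f_j,X-\lambda$ is regular on the Noetherian local ring $(S[X]/J_j)_{N_\lambda}$. So the sequence $X-\lambda,f_j$ is also regular. This says that $f_j(\lambda)$ is a nonzerodivisor on $S/J_j(\lambda)$, where $J(\lambda)$ denotes the image in $S$ of an ideal $J$ of $S[X]$. If $I_{j-1}(\mathbf f(\lambda))\subseteq I_{j-1}(\lambda)$, it follows that
\[\bigl(I_{j-1}(\mathbf f(\lambda)):f_j(\lambda)^\infty\bigr)\subseteq J_j(\lambda),\]
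and therefore $I_j(\mathbf f(\lambda))\subseteq I_j(\lambda)$. By induction, $I_r(\mathbf f(\lambda))\subseteq I_r(\lambda)\subseteq P$.
\qed\end{pf}

\begin{theorem}\label{uncountable}
Let the domain $R$ be the union of a sequence $R_0\subseteq R_1\subseteq\cdots$ of Noetherian subrings. If $P$ is a prime of $R$ such that $R_0/(P\cap R_0)$ is uncountable, then $\hgt P=\hgt_vP$.
\end{theorem}

\begin{pf}
The hypotheses pass to $R[X]$ and $PR[X]$. By Fact~\ref{facts}.2, it therefore suffices to prove that $\hgt PR[X]\le\hgt P$.

Let $Q_0\subset\cdots\subset Q_r\subseteq PR[X]$ be a chain of primes, and choose $f_j\in Q_j\setminus Q_{j-1}$. We may assume that all the $f_j$ are in $R_0[X]$, after discarding finitely many $R_i$. Put $P_i=P\cap R_i$. By Lemma~\ref{boundary}, the ideal $I_r(\mathbf f)$ formed in $R_i[X]$ lies in $P_iR_i[X]$.

For each $i$, Lemma~\ref{specialize} excludes finitely many elements of $R_0/P_0\subseteq R_i/P_i$. Choose $\lambda\in R_0$ whose class is excluded for no $i$. Then the ideal $I_r(\mathbf f(\lambda))$ formed in $R_i$ lies in $P_i$ for every $i$. Hence the same ideal formed in $R$ lies in $P$, and Lemma~\ref{boundary} gives $\hgt P\ge r$.
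\qed\end{pf}

\section{Countable residue fields}\label{sec4}

\begin{proposition}\label{pullback}
Let $B$ be a Noetherian domain, let $\q$ be a height one prime of $B$ whose residue field $\kappa$ is countable, and let $0\ne x\in\q$. Let $t$ and $w$ be indeterminates. There is a ring $R'$ with
\[B[xt,xw]\subseteq R'\subseteq B[1/x][t,w]\]
and a prime $M'$ of $R'$ such that $xt\in M'$ and $\hgt M'<\hgt_vM'$.
\end{proposition}

\begin{pf}
Let $K=B_\q[1/x]$, the quotient field of $B$. Choose $q_0,q_1,\ldots$ in $B_\q[t]$ whose images are all the nonzero elements of $\kappa[t]$. Define
\[w_0=w,\qquad w_{i+1}=\frac{q_iw_i-1}{x},\qquad S_i=B_\q[t,w_0,\ldots,w_i],\qquad S=\bigcup_iS_i.\]
Let $\Lambda_i$ be the ring obtained from $(B_\q/xB_\q)[t]$ by inverting $q_0,\ldots,q_{i-1}$. We claim that $S_i/xS_i$ is the polynomial ring $\Lambda_i[w_i]$. If this holds for $i$, then $q_iw_i-1$ is a nonzerodivisor modulo $x$, since its constant term is a unit. Fact~\ref{facts}.4 then gives the claim for $i+1$.

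Thus $S/xS$ is the direct limit of the $\Lambda_i$, and its reduction is $\kappa(t)$. So $x$ lies in exactly one prime $N$ of $S$, and $S/N=\kappa(t)$. Since $S[1/x]=K[t,w]$, we have $\hgt N\le3$.

Let $R=B_\q+xS$ and $M=N\cap R$. Then $R/M=\kappa$ and $R[1/x]=S[1/x]$. Since $(xS)^2\subseteq xR$, the only prime of $R$ containing $x$ is $M$. Every prime $Q\subsetneq M$ is therefore the contraction of a unique prime $Q'$ of $S$ with $x\notin Q'$, and this correspondence preserves inclusions. If $Q'\not\subseteq N$, then $Q'+xS=S$. In that case $1-xs\in Q'\cap R\subseteq M$ for some $s\in S$, which is impossible because $xs\in M$. Hence $Q'\subsetneq N$, and so $\hgt M\le\hgt N$.

Choose a valuation overring $W$ dominating $S_N$ with $\dim W\ge\hgt N$. Its residue field contains $\kappa(t)$, so it has a valuation ring that contains $\kappa$ but not $t$. The inverse image of this ring in $W$ is a valuation ring that dominates $R_M$. Hence $\hgt_vM\ge\hgt N+1>\hgt M$.

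Finally, put $R'=R\cap B[1/x][t,w]$ and $M'=M\cap R'$. Localizing $R'$ at $B\setminus\q$ gives $R\cap K[t,w]=R$. Thus $R'_{M'}=R_M$.
\qed\end{pf}

\begin{theorem}\label{main}
The following are equivalent for a Noetherian domain $A$.
\begin{enumerate}[(1)]
\item Every subaffine domain over $A$ is locally Jaffard.
\item $A/\m$ is uncountable for every maximal ideal $\m$ of $A$.
\end{enumerate}
\end{theorem}

\begin{pf}
(2) $\Longrightarrow$ (1): Let $A\subseteq R\subseteq T$ with $T$ finitely generated over $A$. Then $T$ is the union of an ascending sequence of finite $A$-modules. Since $A$ is Noetherian, so is $R$. Hence $R$ is the union of a sequence $A=R_0\subseteq R_1\subseteq\cdots$ of finitely generated $A$-algebras. By (2), $A/\p$ is uncountable for every prime $\p$. Apply Theorem~\ref{uncountable} and Lemma~\ref{generic}.

(1) $\Longrightarrow$ (2): Suppose that $A/\m$ is countable. By Proposition~\ref{pullback}, it suffices to find a finitely generated extension domain $B$ of $A$ with a height one prime $\q$ whose residue field is countable.

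If $A$ is a field, take $B=A[x]$ and $\q=xB$. Otherwise, choose a valuation overring $V$ dominating $A_\m$ and an element $x\in\m$ with $\m V=xV$. Let $B=A[\m/x]\subseteq V$. Then $xB=\m B$ is a proper ideal, and a minimal prime $\q$ of $xB$ has height one. The residue field of $\q$ is finitely generated over $A/\m$, hence countable.
\qed\end{pf}

\section{Primes of maximal valuative height}\label{sec5}

Over a field, a prime of a subaffine domain whose valuative height is as large as possible causes no trouble. The reason is that the relevant valuation begins with a prime divisor, and a prime divisor lives on a finitely generated algebra.

\begin{theorem}\label{maxheight}
Let $R$ be a subaffine domain of transcendence degree $n$ over a field $k$. If $P$ is a prime of $R$ with $\hgt_vP=n$, then $\hgt P=n$.
\end{theorem}

\begin{pf}
We use induction on $n$, the case $n=0$ being clear. Choose $B$ and $f$ as in Lemma~\ref{generic}. Let $V$ be an $n$-dimensional valuation overring dominating $R_P$, let $\p$ be its height one prime, and put $W=V_\p$.

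The residue field of $W$ carries the valuation ring $V/\p$ of dimension $n-1$. By Fact~\ref{facts}.3, there are $a_1,\ldots,a_{n-1}\in W$ whose residues are algebraically independent over $k$. Let $B_1$ be the normalization of $B[a_1,\ldots,a_{n-1}]$. The center of $W$ on the affine domain $B_1$ has height one, so $W$ is a localization of $B_1$.

Invert an element of $B_1$ that lies outside this center and inside all the other minimal primes of $fB_1$. We obtain a normal affine domain $B_2$ and a height one prime $\e$ with $W=(B_2)_\e$, such that no other height one prime of $B_2$ contains $f$. Since $R\subseteq W\cap B_2[1/f]$, it follows that $R\subseteq B_2$.

Put $Q=\e\cap R$. Then $0\ne Q\subseteq P$, and $R/Q\subseteq B_2/\e$ is subaffine over $k$, of transcendence degree $s\le n-1$, say. By Fact~\ref{facts}.3, the restriction of $V/\p$ to the quotient field of $R/Q$ has dimension at least $(n-1)-(n-1-s)=s$. Thus $\hgt_v(P/Q)=s$, and induction gives $\hgt(P/Q)=s$.

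It remains to show that $\hgt Q\ge n-s$. Choose a maximal ideal of the nonzero affine algebra $(B_2/\e)\otimes_RR_Q$ over the residue field of $Q$. It determines a prime $\n$ of $B_2$ with $\n\cap R=Q$ and $\dim B_2/\n=s$. Hence $\hgt\n=n-s$.

Choose a nonzero $g\in Q$ with $B_2\subseteq R[1/g]$. Extending $g$ to a system of parameters of $(B_2)_\n$, we find a prime $\n'\subset\n$ of height $n-s-1$ with $g\notin\n'$. Since $R[1/g]=B_2[1/g]$, the prime $\n'\cap R$ also has height $n-s-1$. It is properly contained in $Q$, because $g\in Q$. Hence $\hgt Q\ge n-s$.
\qed\end{pf}

\begin{corollary}\label{low}
Let $R$ be a subaffine domain of transcendence degree $n$ over a field. If $n\le2$, or if $n\le3$ and $R$ is a Krull domain, then $R$ is locally Jaffard.
\end{corollary}

\begin{pf}
If $\hgt P<\hgt_vP$, then $P\ne0$, and Theorem~\ref{maxheight} gives
\[1\le\hgt P<\hgt_vP\le n-1.\]
So $n\ge3$. If $R$ is a Krull domain, then $\hgt P\ge2$, because $R_P$ is not a DVR. In that case $n\ge4$.
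\qed\end{pf}

\begin{corollary}\label{HZ}
Let $T$ be a normal affine domain over a field $k$, and let $F$ be a field between $k$ and the quotient field of $T$. If $k$ is uncountable, or if $F$ has transcendence degree at most $3$ over $k$, then $F\cap T$ is locally Jaffard.
\end{corollary}

\begin{pf}
The ring $F\cap T$ is a subaffine Krull domain. Apply Theorem~\ref{main} and Corollary~\ref{low}.
\qed\end{pf}

\section{Krull subalgebras and the quadratic tree}\label{sec6}

\begin{notation}\label{not}
The following notation is fixed throughout this section.
\begin{enumerate}[(1)]
\item $k$ is a countable field with algebraic closure $\bar k$, and $n=d+2$ with $d\ge2$.
\item $L=k[x^{\pm1},y_1,\ldots,y_d,z]$ is a Laurent polynomial ring.
\item $u=(u_1,\ldots,u_d)$ is a further set of indeterminates, $\nu$ is the order valuation of $\bar k[u]$ at the origin, and $\n$ is the maximal ideal of its valuation ring. The residue field of $\nu$ is $\bar k(u_2/u_1,\ldots,u_d/u_1)$.
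\item $\cO=\bar k+\n$.
\end{enumerate}
\end{notation}

\begin{definition}
A \emph{stage} consists of the following data.
\begin{enumerate}[(1)]
\item A finitely generated $k$-algebra $B$ with $k[x,y_1,\ldots,y_d,z]\subseteq B\subseteq L$, and an element $w\in B$.
\item A finitely generated Cohen--Macaulay $k$-algebra $C$ with $k'[u]\subseteq C\subseteq k'(u)\cap\cO$, for some finite extension $k'\subseteq\bar k$ of $k$.
\item An identification of $k$-algebras $B/xB=C[w]$ under which $w$ is an indeterminate over $C$ and $y_i$ maps to $u_i$.
\end{enumerate}
We denote the stage by $(B,w,C)$, and write $\bar g\in C[w]$ for the image of $g\in B$. The ideal $\m_C=\n\cap C$ is maximal and has height $d$.
\end{definition}

\begin{construction}\label{moves}
A \emph{move} from a stage $(B,w,C)$ is a choice of $c\in\cO$ and $h\in B$ of one of two types.
\begin{enumerate}[(a)]
\item $c\in\bar k$, and $\bar h$ is the minimal polynomial of $c$ over $k'$.
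\item $c=p/q$ and $\bar h=qw-p$. Here $p,q\in\m_C$ are nonzero, $p$ lies in no minimal prime of $qC$, and $\nu(p)>\nu(q)$.
\end{enumerate}
In both cases $\bar h$ generates the kernel of the map $C[w]\to C[c]$ given by $w\mapsto c$. In case (a) this holds because $\bar h$ is monic and remains irreducible over $k'(u)$. In case (b) it follows from Fact~\ref{facts}.4, since $C$ is Cohen--Macaulay. In particular, $C[c]=C[w]/(\bar h)$ is Cohen--Macaulay. Put
\[w'=h/x,\qquad B'=B[w'],\qquad C'=C[c].\]
By Fact~\ref{facts}.4, $B'/xB'=C'[w']$. So $(B',w',C')$ is a stage, and the map $B/xB\to B'/xB'$ is the substitution $w\mapsto c$.

Start with the stage $(k[x,y_1,\ldots,y_d,z],\,z,\,k[u])$. An infinite sequence of moves $(c_i,h_i)$ produces stages $(B_i,w_i,C_i)$. Let
\[R=\bigcup_iB_i,\qquad C_\infty=\bigcup_iC_i.\]
Passing to the direct limit gives a surjection $\theta\colon R\to C_\infty$ with kernel $xR$, such that $\theta(g)=\bar g(c_i)$ for $g\in B_i$. Let $M=\theta^{-1}(\n\cap C_\infty)$. This is a maximal ideal of $R$.
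\end{construction}

\begin{remark}
The ring $D_i=(B_i)_{(x,h_i)}$ is a $2$-dimensional regular local ring, and $D_{i+1}$ is a local quadratic transform of $D_i$. So a sequence of moves determines an infinite branch of the quadratic tree of $D_0$ in the sense of \cite{HO}. Since $xR\cap B_i=(x,h_i)B_i$, the union of this branch is $R_{xR}$.
\end{remark}

\begin{lemma}\label{tasks}
Assume that the sequence has been constructed up to a stage $(B,w,C)$. Any one of the following can be secured by finitely many further moves, and then holds however the sequence is continued.
\begin{enumerate}[(1)]
\item A given nonzero $g\in L$ has the form $x^jg'$ with $j\in\mathbb Z$ and $g'\in R\setminus xR$.
\item For given $0\ne a\in C$ and $b\in\m_C$, every prime of $C_\infty$ that contains $a$ contains $b$.
\item For a given prime $P$ of $L$ with $\hgt P\ge2$, we have $P\cap R\not\subseteq M$.
\end{enumerate}
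\end{lemma}

\begin{pf}
For item~1, use that $B$ is a Noetherian domain with $B[1/x]=L$ to write $g=x^jg'$ with $g'\in B\setminus xB$. Make a move of type (a) with an element $c\in\bar k$ that is not a root of $\overline{g'}$. Then $\theta(g')\ne0$.

For item~2, let $I$ be the intersection of the minimal primes of $aC$ that do not contain $b$. If there are none, no move is needed. Otherwise choose a nonzero $q\in I\cap\m_C$ and an integer $N>\nu(q)$. Since $d\ge2$, a height one prime containing $I\m_C^N$ is one of the primes defining $I$, and so does not contain $b$. By Fact~\ref{facts}.6, there is $p\in b^N+I\m_C^N$ lying in no minimal prime of $qC$. We have $\nu(p)\ge N$, so we may make a move of type (b) with $c=p/q$.

Now $p=qc\in IC_\infty$, and hence $b^N\in IC_\infty$. A prime of $C_\infty$ containing $a$ but not $b$ would contain $I$, and therefore $b^N$. So there is no such prime.

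For item~3, let $\fa$ be the image of $P\cap B$ in $C[w]$. We have $\dim B/(P\cap B)\le d$ and $x\notin P$, so $\dim C[w]/\fa\le d-1$. Each minimal prime of $\fa$ contains at most one monic irreducible polynomial of $k'[w]$. Choose $c\in\bar k$ whose minimal polynomial lies in none of these primes, and make the corresponding move of type (a). Call the new stage $(B',w',C')$. The image $\fc$ of $\fa$ in $C'$ is the unit ideal or satisfies $\dim C'/\fc\le d-2$. In either case $\fc$ lies in no prime of height one. Also, $\fc$ is contained in the image of $P\cap B'$ in $C'[w']$.

Choose a nonzero $q\in\fc\cap\m_{C'}$ and an integer $N>\nu(q)$. Choose $p\in\fc\,\m_{C'}^N$ outside the minimal primes of $qC'$. Then $qw'-p$ is the image of an element $h\in P\cap B'$. Make the move of type (b) given by $p/q$ and this $h$. The new variable $w''=h/x$ lies in $P$. Finally, make a move of type (a) with $c=1$. Then $\theta(w'')=1$, so $w''$ lies in $P\cap R$ but not in $M$.
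\qed\end{pf}

\begin{theorem}\label{krull}
Let $k$ be a countable field and let $n\ge4$. There is a Krull $k$-subalgebra of $k[X_1,\ldots,X_n]$, of transcendence degree $n$, whose localization at some prime is a UFD of dimension $2$ and valuative dimension $n-1$.
\end{theorem}

\begin{pf}
Assume Notation~\ref{not}. The ring $L$ is countable and Noetherian, so it has only countably many primes. Make a list of the nonzero elements of $L$, the primes of $L$ of height at least $2$, and the pairs $(a,b)\in\bar k(u)^2$, with each pair occurring infinitely often. Work through the list using Lemma~\ref{tasks}, skipping a pair if it does not satisfy the hypothesis of item~2 at the current stage. The resulting ring $R$ satisfies item~1 for every $g$ and item~3 for every $P$. By item~2, the only nonzero prime of $C_\infty$ is $\n\cap C_\infty$.

The element $x$ is prime in $R$, and $R[1/x]=L$. Item~1 shows that $W=R_{xR}$ is a DVR and that $R=L\cap W$. Thus $R$ is an intersection of DVRs of finite character, that is, a Krull domain. By Fact~\ref{facts}.5, $R$ is a UFD.

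Let $Q\subsetneq M$ be a prime. If $x\notin Q$, then $\hgt Q=\hgt QL\le1$ by item~3. If $x\in Q$, then $\theta(Q)=0$, so $Q=xR$ has height one. Since $xR\subsetneq M$, we conclude that $\hgt M=2$.

Compose $\nu$ with a valuation of rank $d-1$ on its residue field that is trivial on $\bar k$. This gives a $d$-dimensional valuation ring of $\bar k(u)$ that dominates $\cO$. The residue field of $W$ is the quotient field of $C_\infty$, over which $\bar k(u)$ is algebraic. So the restriction of this valuation ring to the residue field of $W$ still has dimension $d$. Its inverse image in $W$ is a valuation ring of dimension $d+1=n-1$ that dominates $R_M$. By Theorem~\ref{maxheight}, $\hgt_vM\ne n$. Hence $\hgt_vM=n-1$.

Since $\theta(y_1)=u_1\in\n$, we have $y_1\in M$. Lemma~\ref{poly} completes the proof.
\qed\end{pf}

\begin{corollary}\label{fields}
Let $k$ be a field and let $n\ge0$.
\begin{enumerate}[(1)]
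\item All subaffine domains of transcendence degree $n$ over $k$ are locally Jaffard if and only if $k$ is uncountable or $n\le2$.
\item All subaffine Krull domains of transcendence degree $n$ over $k$ are locally Jaffard if and only if $k$ is uncountable or $n\le3$.
\end{enumerate}
In each remaining case there is a counterexample inside $k[X_1,\ldots,X_n]$.
\end{corollary}

\begin{pf}
The positive cases follow from Theorem~\ref{main} and Corollary~\ref{low}. Let $k$ be countable. For $n\ge4$, use Theorem~\ref{krull}. For $n=3$ in item~1, apply Proposition~\ref{pullback} to $B=k[x]$ and $\q=xB$, and then apply Lemma~\ref{poly} with $y_1=xt$ and $y_2=xw$.
\qed\end{pf}

\section{Factorial overrings in three variables}\label{sec7}

A Krull overring of $k[x,y]$ is Noetherian by a theorem of Heinzer \cite{He}, and hence is Jaffard. By Corollary~\ref{low}, a Krull overring of $k[x,y,z]$ is locally Jaffard if it is subaffine over $k$. We show that the last condition cannot be omitted.

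In this section $k$ is a countable algebraically closed field. Let $\nu$ be the order valuation of $k[x,y,z]$ at the origin, and let $\n$ be the maximal ideal of its valuation ring. Call a ring $B$ \emph{admissible} if it is a finitely generated Cohen--Macaulay UFD over $k$ with $k[x,y,z]\subseteq B\subseteq k+\n$. For such a ring we write $\m=\n\cap B$.

We use Bertini's theorem in the following form \cite[Th\'eor\`eme~6.3]{Jo}: a general hyperplane section of an integral locally closed subscheme of $\mathbb P^r_k$ of dimension at least $2$ is integral. For an ideal $J$ of $B$, let $E(J)$ be the $k$-span of the elements $g_i$ and $g_i\xi_j$, where the $g_i$ are finitely many generators of $J$ and the $\xi_j$ are finitely many generators of $B$ over $k$. This linear system defines an immersion of $\Spec B\setminus V(J)$ into a projective space.

\begin{lemma}\label{bertini}
Let $B$ be admissible, let $a,b\in B$ be nonzero elements with no common prime factor, and let $c\in\m$. Let $\Pi$ be a finite set of prime elements of $B$. There is an admissible ring $B'\supseteq B$ such that the members of $\Pi$ are prime in $B'$, and every prime of $B'$ that contains $a$ and $b$ contains $c$.
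\end{lemma}

\begin{pf}
Let $I$ be the intersection of the minimal primes of $(a,b)B$ that do not contain $c$. If there are none, take $B'=B$. Otherwise $V(I\m)$ has dimension one, and meets $V(c)$ in a finite set.

Let $q$ be a general element of $E(I\m)$. No member of $\Pi$ divides $q$, and $\Spec B/qB$ is integral outside $V(I\m)$. Since $B/qB$ is Cohen--Macaulay of pure dimension $2$, it is a domain.

Fix $N>\nu(q)$, and let $p=\alpha c^N+p'$ with $(\alpha,p')$ general in $k\times E(I\m^N)$. This linear system has a finite base locus. So $p$ lies neither in $qB$ nor in a minimal prime of any of the ideals $(\pi,q)B$ with $\pi\in\Pi$. By Bertini's theorem, $\Spec B/(p,q)$ is integral outside $V(I\m)$. It meets $V(I\m)$ in a finite set, because $\alpha\ne0$. As $B/(p,q)$ is Cohen--Macaulay of pure dimension one, it is a domain.

Let $B'=B[p/q]\cong B[Y]/(qY-p)$. This ring is Cohen--Macaulay, and it lies in $k+\n$ because $\nu(p)\ge N$. By Fact~\ref{facts}.4, $q$ is prime in $B'$. Since $B'[1/q]=B[1/q]$, Nagata's criterion for Noetherian domains shows that $B'$ is a UFD. For $\pi\in\Pi$, the element $q$ is nonzero in the Cohen--Macaulay domain $B/\pi B$, and $p$ is a nonzerodivisor modulo $(\pi,q)$. So $B'/\pi B'=(B/\pi B)[Y]/(qY-p)$ is a domain, again by Fact~\ref{facts}.4.

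Finally, $p\in qB'$ implies $c^N\in IB'$. A prime of $B'$ containing $a$ and $b$ but not $c$ would contain $I$, and hence $c^N$. So there is no such prime.
\qed\end{pf}

\begin{theorem}\label{three}
Let $k$ be a countable algebraically closed field. There is a local UFD between $k[x,y,z]$ and $k(x,y,z)$ that has dimension $2$ and valuative dimension $3$.
\end{theorem}

\begin{pf}
List the triples $(a,b,c)\in k(x,y,z)^3$, each infinitely often. Begin with $B=k[x,y,z]$ and $\Pi=\emptyset$, and treat the triples in turn. If $a$ is a nonzero element of the current ring $B$, add its prime factors to $\Pi$. If the triple also satisfies the hypotheses of Lemma~\ref{bertini}, replace $B$ by $B'$. Let $R$ be the union of the rings obtained, and put $M=\n\cap R$, a maximal ideal of $R$.

An element placed in $\Pi$ stays prime in every later ring, and hence is prime in $R$. So $R$ is a UFD, and each prime element of $R$ is prime in all sufficiently late rings $B$. A prime of $R$ of height at least $2$ contains two nonassociate prime elements $a$ and $b$. By construction it then contains every $c\in M$, so it equals $M$. Hence $\hgt M\le2$.

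The residue field of $\nu$ is $k(y/x,z/x)$. Composing $\nu$ with a rank two valuation of this field over $k$ shows that $\hgt_vM=3$. In particular $R_M$ is not a DVR, so $\hgt M=2$. The ring $R_M$ has the required properties.
\qed\end{pf}

\begin{thebibliography}{99}

\bibitem{ADEH} D.~F. Anderson, D.~E. Dobbs, P.~M. Eakin and W.~J. Heinzer, On the generalized principal ideal theorem and Krull domains, Pacific J. Math. 146 (1990), 201--215.

\bibitem{BK} S. Bouchiba and S. Kabbaj, Bouvier's conjecture, in: Commutative Algebra and its Applications, de Gruyter, Berlin, 2009, 79--88.

\bibitem{BMRH} J.~W. Brewer, P.~R. Montgomery, E.~A. Rutter and W.~J. Heinzer, Krull dimension of polynomial rings, in: Lecture Notes in Math. 311, Springer, 1973, 26--45.

\bibitem{CLR} T. Coquand, H. Lombardi and M.-F. Roy, An elementary characterization of Krull dimension, in: From Sets and Types to Topology and Analysis, Oxford Univ. Press, 2005, 239--244.

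\bibitem{Da} J. David, A characteristic zero non-Noetherian factorial ring of dimension three, Trans. Amer. Math. Soc. 180 (1973), 315--325.

\bibitem{Ea} P. Eakin, A note on finite dimensional subrings of polynomial rings, Proc. Amer. Math. Soc. 31 (1972), 75--80.

\bibitem{Fo} R. Fossum, The Divisor Class Group of a Krull Domain, Springer, 1973.

\bibitem{Gi} R. Gilmer, Multiplicative Ideal Theory, Marcel Dekker, 1972.

\bibitem{Gir} J.~M. Giral, Krull dimension, transcendence degree and subalgebras of finitely generated algebras, Arch. Math. 36 (1981), 305--312.

\bibitem{He} W. Heinzer, On Krull overrings of a Noetherian domain, Proc. Amer. Math. Soc. 22 (1969), 217--222.

\bibitem{HO} W. Heinzer and B. Olberding, Noetherian intersections of regular local rings of dimension two, arXiv preprint, September 2017.

\bibitem{Ja} P. Jaffard, Th\'eorie de la dimension dans les anneaux de polyn\^omes, M\'em. Sci. Math. 146, Gauthier-Villars, 1960.

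\bibitem{JLS} J. Jiang, Y. Li, Z. Sun, Y. Wang, L. Xiao and J. Yu, On some open problems in commutative algebra resolved by Rethlas, arXiv:2605.25259.

\bibitem{Jo} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Ka} I. Kaplansky, Commutative Rings, revised edition, Univ. of Chicago Press, 1974.

\bibitem{Mat} H. Matsumura, Commutative Ring Theory, Cambridge Univ. Press, 1986.

\bibitem{TVN} V.-H. Tran, T.~N. Vo and T.~M. Nguyen, Bouvier's conjecture and dimension sequences of unique factorization domains, arXiv:2609.01887.

\bibitem{Wa} A.~R. Wadsworth, Hilbert subalgebras of finitely generated algebras, J. Algebra 43 (1976), 298--304.

\end{thebibliography}

\end{document}
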